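\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Determining Maass forms by central values]{A short proof that Maass forms are effectively determined by Rankin-Selberg central values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munshi and Sengupta showed that a Hecke-Maass cusp form $f$ of full level is determined by the values $L(1/2,f\otimes h)$, with $h$ in an explicit finite set of Hecke-Maass forms. We give a short proof of their theorem, in a sharper form, which needs only the trivial bound for Kloosterman sums.
\end{abstract}

\maketitle

\section{Introduction}

Luo and Ramakrishnan \cite{LR} discovered that a holomorphic newform can be recovered from the central $L$-values of its quadratic twists. Twists by $GL(2)$ forms were then treated by Luo \cite{Luo} in the level aspect, and by Ganguly, Hoffstein and Sengupta \cite{GHS} in the weight aspect. Munshi \cite{M} bounded the number of quadratic twists that are needed. For Maass forms of full level with spectral parameter at most $\Lambda$, Munshi and Sengupta \cite{MS} showed that it is enough to twist by the Maass forms with spectral parameter $O(\Lambda^{4\theta+3+\delta})$, where $\theta\geq 0$ is an admissible exponent towards the Ramanujan conjecture. Later Hoffstein, Lee and Nastasescu \cite[Corollary 1.11]{HLN} gave the exponent $2+\delta$, for any level, by way of an exact first moment formula involving shifted convolution series.

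Our purpose is to give a short proof of the following statement. The forms in it may be of either parity.

\begin{theorem}\label{main}
For every $\delta>0$ there is a constant $C(\delta)$ with the following property. Let $f$ and $g$ be normalized Hecke-Maass cusp forms for $SL(2,\mathbb Z)$ with Laplace eigenvalues $\frac14+\mu^2$ and $\frac14+\nu^2$, where $|\mu|,|\nu|\leq\Lambda$. Suppose that
\begin{equation}\label{hyp}
L(\tfrac12,f\otimes h)=L(\tfrac12,g\otimes h)
\end{equation}
for every Hecke-Maass cusp form $h$ for $SL(2,\mathbb Z)$ whose eigenvalue $\frac14+t^2$ satisfies $|t|\leq C(\delta)\Lambda^{2+\delta}$. Then $f=g$.
\end{theorem}

This contains the theorem of \cite{MS}, and the range is that of \cite{HLN} at full level. As in those papers we compute a first moment with the Kuznetsov formula. Three choices remove most of the analysis.

First, we use an approximate functional equation whose weight is independent of $\mu$, $\nu$ and the parities. This lets us subtract the two $L$-values at the outset and average over even and odd $h$ together, so that no $K$-Bessel function occurs. (Weights depending only on the conductor were studied by Harcos \cite{H}, and the average in \cite{HLN} is also over both parities.) Secondly, we twist by an amplifier built from the numbers $\lambda_f(m)-\lambda_g(m)$, in the spirit of \cite{I1}, instead of by a single $\lambda_h(p)$. The diagonal is then a sum of squares, and any power saving in the other terms is enough. Thirdly, our test function is holomorphic in a region that widens like a sector. Its Bessel transform is then bounded by one contour shift and Taylor's formula. Gaussian weights and the integral representation used in this step are familiar from \cite{K} and \cite{DI}, and giving the test function zeros at $\pm i/2$ is a standard device, used for instance in \cite{HLN}.

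As a result we need no stationary phase analysis, no additive twists of $f$, no Weil bound, and no bound towards the Ramanujan conjecture.

\section{Preliminaries}

Throughout, $\varepsilon>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\varepsilon$, and on the parameter $\eta$ of Section \ref{deduction}, but never on the forms.

For a normalized Hecke-Maass cusp form $h$ for $SL(2,\mathbb Z)$, write $\lambda_h(n)\in\mathbb R$ for the Hecke eigenvalues and $t_h>0$ for the spectral parameter. It is classical that $t_h>1$ (see \cite[Chapter 11]{I2}), so $\Lambda>1$. We also let $h$ stand for an Eisenstein series $E_t$ with $t>0$. In that case $t_h=t$ and $\lambda_h(n)=\sum_{k\ell=n}(k/\ell)^{it}$, which is real and bounded by the divisor function $\tau(n)$. In both cases
\begin{equation}\label{iw}
\sum_{n\geq1}\frac{\lambda_h(n)^2}{n^{1+\varepsilon}}\ll(1+t_h)^\varepsilon.
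\end{equation}
For cusp forms this is due to Iwaniec \cite[Lemma 1]{I1}.

For a cusp form $h$ put $\omega_h=|\rho_h|^2/\cosh\pi t_h$, where $\rho_h$ is the coefficient of $\sqrt y K_{it_h}(2\pi y)e^{2\pi ix}$ in $h/\|h\|$. We define a positive measure on the whole spectrum by
$$
\int\Phi(h)\dd\omega(h)=\sum_{h\text{ cuspidal}}\omega_h\Phi(h)+\frac2\pi\int_0^\infty\frac{\Phi(E_t)}{|\zeta(1+2it)|^2}\dd t.
$$
In this notation Kuznetsov's formula \cite[Theorem 1]{K} reads as follows.

\begin{lemma}\label{kuz}
Let $F(t)$ be even, holomorphic and $O((1+|t|)^{-2-\varepsilon})$ in the strip $|\Im t|\leq\frac12+\varepsilon$. Then for $m,n\geq1$,
\begin{align*}
\int F(t_h)\lambda_h(m)\lambda_h(n)\dd\omega(h)={}&\frac{\delta_{m,n}}{\pi^2}\int_{\mathbb R}F(t)\,t\tanh\pi t\dd t\\
&+\sum_{c\geq1}\frac{S(m,n;c)}{c}F^+\Bigl(\frac{4\pi\sqrt{mn}}{c}\Bigr),
\end{align*}
where $S(m,n;c)$ is the Kloosterman sum and
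$$
F^+(x)=\frac{2i}{\pi}\int_{\mathbb R}J_{2it}(x)\frac{tF(t)}{\cosh\pi t}\dd t.
$$
\end{lemma}

Next let $f$ be as in the theorem, let $h$ be a cusp form, and write $t=t_h$. We recall the basic facts about
$$
L(s,f\otimes h)=\zeta(2s)\sum_{n\geq1}\lambda_f(n)\lambda_h(n)n^{-s}
$$
(see \cite{J} and \cite[Chapter 5]{IK}). It is entire if $h\neq f$, has a single simple pole at $s=1$ if $h=f$, and grows polynomially in vertical strips. By Hoffstein and Lockhart \cite{HL},
\begin{equation}\label{hl}
\operatorname*{Res}_{s=1}L(s,f\otimes f)\gg\Lambda^{-\varepsilon}.
\end{equation}
Let $\kappa=0$ if $f$ and $h$ have the same parity and $\kappa=1$ otherwise, and put
$$
\gamma(s)=\pi^{-2s}\prod_{\pm,\pm}\Gamma\Bigl(\frac{s+\kappa\pm it\pm i\mu}{2}\Bigr),\qquad X(s)=\frac{\gamma(\frac12+s)}{\gamma(\frac12-s)}.
$$
The root number is $(i^\kappa)^4=1$, so the functional equation is
$$
L(\tfrac12-s,f\otimes h)=X(s)L(\tfrac12+s,f\otimes h).
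$$
On the line $\Re s=\frac12+\varepsilon$, the bound \eqref{iw} and Stirling's formula give
\begin{equation}\label{edge}
L(\tfrac12+s,f\otimes h)\ll(\Lambda t)^\varepsilon,\qquad X(s)\ll(|s|+\Lambda+t)^{2+4\varepsilon}.
\end{equation}

Now set
$$
Q(t)=\frac{t^2+4}{4\pi^2},\qquad G(s)=(1-4s^2)e^{s^2},
$$
and, for any $\sigma>0$,
\begin{equation}\label{Vdef}
V(y)=\frac1{2\pi i}\int_{(\sigma)}\zeta(1+2s)y^{-s}G(s)\frac{\mathrm{d}s}{s}.
\end{equation}
The function $V$ is holomorphic on $\mathbb C\setminus(-\infty,0]$ and real for $y>0$. Since $|y^{-s}|\leq|y|^{-\sigma}e^{\pi|\Im s|}$, on this whole domain we have
\begin{equation}\label{Vbound}
V(y)\ll_\sigma|y|^{-\sigma}\qquad\text{for every }\sigma>0.
\end{equation}
For $0<y\leq1$ we move the contour to $\Re s=-\frac14$, across the double pole at $0$. Together with \eqref{Vbound} for $y>1$, this gives
\begin{equation}\label{Vlog}
V(y)=\tfrac12\max\{0,\log(1/y)\}+O(1)\qquad(y>0).
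\end{equation}

For $h$ cuspidal or Eisenstein, define
$$
b(n)=\lambda_f(n)-\lambda_g(n),\qquad D(h)=\sum_{n\geq1}\frac{b(n)\lambda_h(n)}{\sqrt n}V\Bigl(\frac{n}{Q(t_h)}\Bigr).
$$
By \eqref{iw} and \eqref{Vbound} with $\sigma=\frac12+\varepsilon$, we have
\begin{equation}\label{triv}
D(h)\ll\Lambda^\varepsilon(1+t_h)^{1+\varepsilon},
\end{equation}
even when each term is replaced by its absolute value.

\begin{lemma}\label{afe}
For every cusp form $h$,
$$
L(\tfrac12,f\otimes h)-L(\tfrac12,g\otimes h)=2D(h)+O(\Lambda^{2+\varepsilon}t_h^{-1+\varepsilon}).
$$
\end{lemma}

\begin{proof}
Write $t=t_h$ and $Q=Q(t)\asymp t^2$. The function $L(\frac12+s,f\otimes h)Q^sG(s)$ is entire, because $G(\frac12)=0$. The residue theorem and the functional equation give
\begin{equation}\label{exact}
L(\tfrac12,f\otimes h)=\frac1{2\pi i}\int_{(\frac12+\varepsilon)}L(\tfrac12+s,f\otimes h)\bigl(Q^s+X(s)Q^{-s}\bigr)G(s)\frac{\mathrm{d}s}{s}.
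\end{equation}
We claim that on the line of integration
\begin{equation}\label{XQ}
X(s)-Q^{2s}\ll|s|^5\Lambda^2(\Lambda t)^{4\varepsilon}.
\end{equation}
If $t\leq100|s|^2\Lambda$, then each of the two terms satisfies this bound, by \eqref{edge}. Suppose that $t>100|s|^2\Lambda$. Let $z$ lie on the segment from $-s$ to $s$, and put $w=\frac12(\frac12+\kappa+z)$ and $r=t\pm\mu$. Stirling's formula, in the form $\frac{\Gamma'}{\Gamma}(u)=\log(u-\frac12)+O(|u|^{-2})$, shows that
$$
\frac{\Gamma'}{\Gamma}\Bigl(w+\frac{ir}2\Bigr)+\frac{\Gamma'}{\Gamma}\Bigl(w-\frac{ir}2\Bigr)=\log\Bigl((w-\tfrac12)^2+\frac{r^2}4\Bigr)+O(t^{-2}).
$$
Adding the two choices of $r$, we find for either value of $\kappa$ that
$$
\frac{\gamma'}{\gamma}(\tfrac12+z)=\log\frac{t^2-\mu^2}{4\pi^2}+O\Bigl(\frac{|s|^2}{t^2}\Bigr)=\log Q+O\Bigl(\frac{|s|^2\Lambda^2}{t^2}\Bigr).
$$
Integration over the segment gives $X(s)=Q^{2s}(1+O(|s|^3\Lambda^2t^{-2}))$, and \eqref{XQ} follows.

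By \eqref{edge} and \eqref{XQ}, replacing $X(s)Q^{-s}$ by $Q^s$ in \eqref{exact} costs $O(\Lambda^{2+\varepsilon}t^{-1+\varepsilon})$. We expand the Dirichlet series and subtract the corresponding formula for $g$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{deduction}

We measure the distance between $f$ and $g$ by
$$
\Delta(M)=\sum_{m\leq M}\frac{b(m)^2}{m}.
$$
The first proposition says that this distance is small when many central values agree. The second says that it cannot be small when the forms are distinct.

\begin{proposition}\label{upper}
Let $\eta>0$ and $\Lambda^2\leq M\leq T$. If \eqref{hyp} holds for all cusp forms $h$ with $t_h\leq T^{1+\eta}$, then $\Delta(M)\ll MT^{-1+\varepsilon}$.
\end{proposition}

\begin{proposition}\label{lower}
Let $\eta>0$. If $f\neq g$ and $\Lambda$ is sufficiently large in terms of $\eta$, then $\Delta(\Lambda^{2+\eta})\gg\Lambda^{-\eta/8}$.
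\end{proposition}

To deduce the theorem, define $\eta>0$ by $2(1+\eta)^2=2+\delta$. Take $M=\Lambda^{2+\eta}$ and $T=\Lambda^{2+2\eta}$, so that $T^{1+\eta}=\Lambda^{2+\delta}$. If \eqref{hyp} holds for $t_h\leq\Lambda^{2+\delta}$, then Proposition \ref{upper} gives $\Delta(M)\ll\Lambda^{-\eta/2}$. By Proposition \ref{lower} this forces $f=g$, provided that $\Lambda\geq\Lambda_0$ for a suitable $\Lambda_0=\Lambda_0(\delta)\geq1$. For general $\Lambda$ we apply this conclusion with $\Lambda_0\Lambda$ in place of $\Lambda$. Theorem \ref{main} follows, with $C(\delta)=\Lambda_0^{2+\delta}$.

\section{Mean square distance between distinct forms}

Proposition \ref{lower} follows from the usual Rankin-Selberg argument (compare \cite{GH} and \cite[Section 4]{MS}). We have
$$
\sum_{m\geq1}\frac{b(m)^2}{m^s}=\frac{Z(s)}{\zeta(2s)},\qquad Z(s)=L(s,f\otimes f)+L(s,g\otimes g)-2L(s,f\otimes g).
$$
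As $f\neq g$, the last $L$-function is entire. So by \eqref{hl} the residue $R$ of $Z(s)$ at $s=1$ satisfies $R\gg\Lambda^{-\eta/8}$. By \eqref{edge}, the functional equation and the Phragm\'en-Lindel\"of principle, $Z(s)\ll(|s|\Lambda)^{1/2+\varepsilon}$ on the line $\Re s=\frac34$.

Fix a non-zero smooth function $W$ supported in $[\frac12,1]$ with $0\leq W\leq1$, and let $M=\Lambda^{2+\eta}$. Mellin inversion and a shift to $\Re s=\frac34$ give
$$
\Delta(M)\geq\frac1M\sum_{m\geq1}b(m)^2W\Bigl(\frac mM\Bigr)=\frac{R}{\zeta(2)}\int_0^1W(y)\dd y+O(M^{-1/4}\Lambda^{1/2+\varepsilon}).
$$
The error is $O(\Lambda^{-\eta/4+\varepsilon})$, and the proposition follows.

\section{Amplified first moment: The diagonal}

We turn to Proposition \ref{upper}. For $T\geq1$ put
$$
K(t)=t^2(t^2+\tfrac14)e^{-t^2/T^2},\qquad H(t)=\frac{K(t)}{t\tanh\pi t}.
$$
The function $H$ is even and holomorphic for $|\Im t|<1$. On the real line it satisfies $0<H(t)\ll(1+|t|)^3e^{-t^2/T^2}$. Let
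$$
\Omega=\{t\in\mathbb C:\ |\Im t|\leq\tfrac12(3+|\Re t|)\}.
$$
The trace formula enters only through the following lemma, which is proved in Section \ref{bessel}.

\begin{lemma}\label{orth}
Let $\phi$ be even and holomorphic in a neighbourhood of $\Omega$. Suppose that $|\phi(t)|\leq B(1+|t|)^\beta$ on $\Omega$, where $\beta>0$. Then for all $T\geq1$ and $m,n\geq1$,
$$
\int H(t_h)\phi(t_h)\lambda_h(m)\lambda_h(n)\dd\omega(h)=\frac{\delta_{m,n}}{\pi^2}\int_{\mathbb R}K(t)\phi(t)\dd t+O_\beta(BT^\beta mn).
$$
\end{lemma}

Assume the hypotheses of Proposition \ref{upper} and write $\Delta=\Delta(M)$. We may suppose that $T$ is large, since for bounded $T$ the proposition follows from \eqref{iw}. Define the amplifier and the moment by
$$
A(h)=\sum_{m\leq M}\frac{b(m)\lambda_h(m)}{\sqrt m},\qquad\int H(t_h)A(h)D(h)\dd\omega(h)=\mathcal C+\mathcal E,
$$
where $\mathcal C$ is the cuspidal part of the integral and $\mathcal E$ is the Eisenstein part. Cauchy's inequality gives
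\begin{equation}\label{ell1}
\sum_{m\leq M}|b(m)|\sqrt m\leq\Delta^{1/2}M^{3/2}.
\end{equation}

We first take $\phi=1$ and $\beta=1$ in Lemma \ref{orth}. Note that $\int_{\mathbb R}K\asymp T^5$, and that $H\gg T^3$ on $[T,2T]$. The case $m=n=1$, with any $Y\geq1$ in place of $T$, therefore gives
\begin{equation}\label{count}
\sum_{Y\leq t_h\leq2Y}\omega_h\ll Y^2.
\end{equation}
Opening the square and using \eqref{ell1}, we also get
\begin{equation}\label{Asq}
\int H(t_h)A(h)^2\dd\omega(h)\ll\Delta(T^5+TM^3)\ll\Delta T^5.
\end{equation}

Next we expand $A(h)D(h)$ and integrate term by term, as \eqref{triv} and \eqref{count} permit. The function $Q$ takes values in $(-\infty,0]$ only at the points $iy$ with $y$ real and $|y|\geq2$, and these lie outside $\Omega$. So Lemma \ref{orth} applies to $\phi(t)=V(n/Q(t))$. By \eqref{Vbound} we may take $B\ll n^{-3/2-\varepsilon}$ and $\beta=3+2\varepsilon$. Hence
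\begin{align*}
\mathcal C+\mathcal E={}&\frac1{\pi^2}\sum_{m\leq M}\frac{b(m)^2}{m}\int_{\mathbb R}K(t)V\Bigl(\frac m{Q(t)}\Bigr)\dd t\\
&+O\Bigl(T^{3+2\varepsilon}\sum_{m\leq M}|b(m)|\sqrt m\,\sum_{n\geq1}\frac{|b(n)|}{n^{1+\varepsilon}}\Bigr).
\end{align*}
By \eqref{Vlog}, $V(m/Q(t))\geq-O(1)$ for all real $t$. Since $m\leq T$, we also have $V(m/Q(t))\geq\frac12\log T-O(1)$ for $T\leq t\leq2T$. As $K\geq0$ and $\int_T^{2T}K\asymp T^5$, each integral above is $\gg T^5$ for large $T$. We bound the error term by \eqref{iw} and \eqref{ell1}, and arrive at the following inequality.

\begin{lemma}\label{diag}
We have $\Delta T^5\ll|\mathcal C|+|\mathcal E|+\Delta^{1/2}M^{3/2}T^{3+\varepsilon}$.
\end{lemma}

\section{Contribution of the cusp forms}

This is the only place where \eqref{hyp} is used. For $t_h\leq T^{1+\eta}$ it gives $D(h)\ll\Lambda^{2+\varepsilon}t_h^{-1+\varepsilon}$, by Lemma \ref{afe}. For larger $t_h$ we use \eqref{triv}. Summing dyadically with \eqref{count}, we obtain
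\begin{align*}
\sum_h\omega_hH(t_h)D(h)^2&\ll\Lambda^{4+\varepsilon}\sum_h\omega_ht_h^{1+\varepsilon}e^{-t_h^2/T^2}+\Lambda^\varepsilon\sum_{t_h>T^{1+\eta}}\omega_ht_h^{5+\varepsilon}e^{-t_h^2/T^2}\\
&\ll\Lambda^4T^{3+\varepsilon}.
\end{align*}
Cauchy's inequality and \eqref{Asq} now give the bound we need.

\begin{lemma}\label{cusp}
We have $\mathcal C\ll\Delta^{1/2}\Lambda^2T^{4+\varepsilon}$.
\end{lemma}

\section{Contribution of the Eisenstein series}

For $U\geq1$ and any complex numbers $c_n$ we have
\begin{equation}\label{sieve}
\int_0^U\Bigl|\sum_{n\leq U^2}c_n\lambda_{E_t}(n)\Bigr|^2\dd t\ll U^{2+\varepsilon}\sum_{n\leq U^2}|c_n|^2.
\end{equation}
This is an easy case of the large sieve of \cite{DI}, and we prove it directly. The inner sum equals $P(t)+P(-t)$, where
$$
P(t)=\sum_{\ell\leq U}\ell^{-it}P_\ell(t),\qquad P_\ell(t)=\sideset{}{'}\sum_{\ell\leq k\leq U^2/\ell}c_{k\ell}k^{it},
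$$
and the dash means that the term $k=\ell$ is halved. Since $U\leq U^2/\ell$, the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} gives
$$
\int_{-U}^U|P_\ell(t)|^2\dd t\ll\Bigl(U+\frac{U^2}{\ell}\Bigr)\sum_{k\leq U^2/\ell}|c_{k\ell}|^2\ll\frac{U^2}{\ell}\sum_{k\leq U^2/\ell}|c_{k\ell}|^2.
$$
By Cauchy's inequality $|P(t)|^2\ll\log(2U)\sum_\ell\ell|P_\ell(t)|^2$. Each $|c_n|^2$ is counted at most $\tau(n)$ times, so \eqref{sieve} follows.

Now put $U=T^{1+2\varepsilon}$. By Cauchy's inequality $A(E_t)\ll\Delta^{1/2}M^{1/2+\varepsilon}$, and classically $1/\zeta(1+2it)\ll(1+t)^\varepsilon$. The range $t>T^{1+\varepsilon}$ is negligible, by \eqref{triv} and the decay of $H$. Thus
$$
\mathcal E\ll\Delta^{1/2}M^{1/2}T^{3+O(\varepsilon)}\Bigl(1+\int_0^{T^{1+\varepsilon}}|D(E_t)|\dd t\Bigr).
$$
For $t\leq T^{1+\varepsilon}$, the terms with $n>U^2$ contribute $O(1)$ to $D(E_t)$, by \eqref{iw} and \eqref{Vbound} with $\sigma$ large. In the other terms we insert \eqref{Vdef} with $\sigma=\varepsilon$, noting that $Q(t)^s\ll T^{O(\varepsilon)}$. The last integral is therefore
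$$
\ll U+T^{O(\varepsilon)}\sup_{\Re s=\varepsilon}\int_0^U\Bigl|\sum_{n\leq U^2}\frac{b(n)\lambda_{E_t}(n)}{n^{1/2+s}}\Bigr|\dd t\ll T^{3/2+O(\varepsilon)},
$$
by Cauchy's inequality, \eqref{sieve} and \eqref{iw}. We have proved the following.

\begin{lemma}\label{eis}
We have $\mathcal E\ll\Delta^{1/2}M^{1/2}T^{9/2+\varepsilon}$.
\end{lemma}

\section{The Bessel transform}\label{bessel}

It remains to prove Lemma \ref{orth}. We may assume that $B=1$. Put $k=K\phi$ and $F=H\phi$. For $t\in\Omega$ with real part $\xi$ we have $\Re(t^2)\geq\frac12(\xi^2-9)$, and so
\begin{equation}\label{kbound}
k(t)\ll_\beta(1+|\xi|)^{4+\beta}e^{-\xi^2/(2T^2)}.
\end{equation}
In particular Lemma \ref{kuz} applies to $F$, and its diagonal term is the stated main term. We shall show that
\begin{equation}\label{goal}
F^+(x)\ll_\beta T^\beta x^2\qquad(x>0).
\end{equation}
This suffices, since by $|S(m,n;c)|\leq c$ the sum over $c$ is then $\ll_\beta T^\beta mn\sum_cc^{-2}$.

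The Mehler-Sonine formula \cite[\S6.21]{W} gives, for real $t$,
$$
J_{2it}(x)-J_{-2it}(x)=-\frac{4i}{\pi}\sinh\pi t\int_0^\infty\cos(x\cosh v)\cos(2tv)\dd v.
$$
One integration by parts on $v\geq1$ shows that the partial integrals are uniformly $O_x(1+|t|)$. We may therefore interchange the integrations, by dominated convergence, and obtain
\begin{equation}\label{transform}
F^+(x)=\frac4{\pi^2}\int_0^\infty\cos(x\cosh v)\hat k(v)\dd v,\qquad\hat k(v)=\int_{\mathbb R}k(t)e^{2itv}\dd t.
\end{equation}
Move the last integral to the upper boundary of $\Omega$. By \eqref{kbound}, for $v\geq0$,
\begin{equation}\label{khat}
\hat k(v)\ll_\beta\int_{\mathbb R}(1+|\xi|)^{4+\beta}e^{-\xi^2/(2T^2)}e^{-(3+|\xi|)v}\dd\xi.
\end{equation}
Hence the inversion formula $k(t)=\frac2\pi\int_0^\infty\hat k(v)\cos(2tv)\dd v$ extends analytically to $|\Im t|<\frac32$. Since $k(0)=k(i/2)=0$, it shows that
$$
\int_0^\infty\hat k(v)\dd v=\int_0^\infty\hat k(v)\cosh v\dd v=0.
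$$
So in \eqref{transform} we may replace $\cos(x\cosh v)$ by
$$
\cos(x\cosh v)-\cos x+x(\cosh v-1)\sin x.
$$
By Taylor's formula this is at most $\frac12x^2(\cosh v-1)^2\leq x^2v^4e^{2v}$ in absolute value. We insert \eqref{khat} and use $\int_0^\infty v^4e^{-(1+|\xi|)v}\dd v=24(1+|\xi|)^{-5}$, to get
$$
F^+(x)\ll_\beta x^2\int_{\mathbb R}(1+|\xi|)^{\beta-1}e^{-\xi^2/(2T^2)}\dd\xi\ll_\beta T^\beta x^2.
$$
This proves \eqref{goal}, and with it Lemma \ref{orth}.

\medskip

Finally, Lemmas \ref{diag}, \ref{cusp} and \ref{eis} together give
$$
\Delta T^5\ll\Delta^{1/2}T^\varepsilon\bigl(M^{3/2}T^3+\Lambda^2T^4+M^{1/2}T^{9/2}\bigr).
$$
The last term in the bracket is the largest, because $\Lambda^2\leq M\leq T$. Therefore $\Delta\ll MT^{-1+\varepsilon}$, which is Proposition \ref{upper}.

\end{document}
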